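# Decomposing tensor products of matrix factorizations by constant terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheng and Tribone, extending work of Yoshino, bounded the number of indecomposable summands of a tensor product of $d$-fold matrix factorizations and gave criteria for its indecomposability. We replace their analysis of idempotents by a dimension count in one finite-dimensional algebra. A single short argument proves four of their theorems, improves the bound, and gives the exact number of summands over an algebraically closed field. We also give short proofs of their other three theorems, including the construction of indecomposable Ulrich modules.

## 1. Introduction

### Definitions

Fix $d\ge2$. Degrees lie in $\mathbb Z/d$. A *factorization* of an element $f$ of a commutative ring is a finitely generated graded projective module $X=\bigoplus X_i$ with a map $\varphi$ of degree $-1$ such that $\varphi^d=f$. Its components are $\varphi_i:X_i\to X_{i-1}$. Morphisms are degree-zero maps intertwining the maps $\varphi$. The shift $T^iX$ has $(T^iX)_j=X_{i+j}$ and the same $\varphi$.

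Let $\zeta$ be a primitive $d$th root of unity and $(Y,\psi)$ a factorization of $g$. Let $K$ and $L$ be the operators that act by $\zeta^i$ on $X_i$ and on $Y_i$, respectively. Thus
$$Ka=\zeta^i aK,\qquad Lb=\zeta^i bL\qquad\text{for maps $a,b$ of degree }i. \tag{1}$$
The *tensor product* is $X\otimes Y$, graded by total degree, with
$$\Phi=\varphi\otimes1+K\otimes\psi .$$
The two terms commute up to the factor $\zeta$, so the $q$-binomial theorem at $q=\zeta$ gives $\Phi^d=f+g$.

Except in Theorem D, we work over a field $k$ containing $\zeta$. The elements $f\in k[[x]]$ and $g\in k[[y]]$ are nonzero nonunits in disjoint finite sets of variables $x$ and $y$. The factorizations $X$ and $Y$ are defined over $k[[x]]$ and $k[[y]]$, and $X\otimes Y$ is formed over $k[[x,y]]$. Since $\varphi$ is invertible over the fraction field, the free modules $X_i$ have a common rank, the *rank* of $X$. We call $X$ *reduced* if $\varphi(0)=0$.

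A nonzero $X$ is *strongly indecomposable* if, whenever matrices $\alpha,\beta$ satisfy $\alpha\varphi_j=\varphi_i\beta$, their constant terms are both zero for $i\ne j$, and are the same scalar for $i=j$. Adjoining unused variables does not affect this condition, since they can be set to zero.

### Previous results

The main goal of Sheng and Tribone [ST] is to understand how $X\otimes Y$ decomposes. Let $X,Y$ be reduced and indecomposable of ranks $n,m$. They obtain the following.

1. $X\otimes Y$ has at most $d\gcd(n,m)$ indecomposable summands (Theorem 5.6).
2. It has at most $\gcd(n,m)$ if $T^iX\not\cong X$ and $T^iY\not\cong Y$ for all $i\neq0$ (Theorem 5.7).
3. It is indecomposable if $n=1$, the $\varphi_i$ are pairwise coprime, and $TY\cong Y$ (Theorem 5.11).
4. It is indecomposable if $m=1$ and $T^iX\not\cong X$ for all $i\ne0$ (Theorem 5.12, stated without proof).

These extend Yoshino's results for $d=2$ [Y], which build on Knörrer's treatment of $Y=(y,y)$ [K]. Related decomposition results for branched covers are in [LT, §4]. I know of no proofs of (1)–(4) for general $d$ beyond those in [ST].

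### Results

**Theorem A.** *Let $X,Y$ be reduced and indecomposable of ranks $n,m$. Let $h$ be the order of the group*
$$H=\{i\in\mathbb Z/d:\ T^iX\cong X\text{ and }T^iY\cong Y\}.$$
*Then every direct sum decomposition of $X\otimes Y$ has at most $h\gcd(n,m)$ nonzero summands. If $k$ is algebraically closed, every decomposition into indecomposables has exactly $h$ summands.*

This contains all four results above. The first follows from $h\le d$. In the other three $h=1$; in the third this is because coprime nonunits are not associates. The bound $h\gcd(n,m)$ and the exact count are not in [ST], and to my knowledge they are new in this generality.

The remaining theorems of [ST] are the following.

**Theorem B** ([ST, 5.15]). *If $X$ and $Y$ are strongly indecomposable, so is $X\otimes Y$.*

**Theorem C** ([ST, 6.5]). *Let $Q$ be a power series ring over $k$, and let $F=\sum_{i=1}^N f_{i1}\cdots f_{id}\in Q$ be irreducible, with all $f_{ij}$ nonunits. Suppose that the $N$ rank-one factorizations $(f_{i1},\dots,f_{id})$ are strongly indecomposable and use pairwise disjoint sets of variables. Then $Q/(F)$ has an indecomposable maximal Cohen–Macaulay module $M$ whose rank, number of generators and multiplicity are*
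$$\operatorname{rank}M=d^{N-2},\qquad \mu(M)=d^{N-1},\qquad e(M)=\operatorname{ord}(F)\,d^{N-2}.$$
*If $\operatorname{ord}F=d$, then $M$ is Ulrich, that is, $\mu(M)=e(M)$.*

The existence of Ulrich modules over hypersurfaces, by essentially this construction, is due to Herzog, Ulrich and Backelin [HUB].

**Theorem D** ([ST, 4.4]). *Let $\omega\in\mathbb C$ be a primitive $2d$th root of unity, $\zeta=\omega^2$, and $Q$ a commutative $\mathbb Z[\omega,1/d]$-algebra. Let $X,Y$ be factorizations of arbitrary $f,g\in Q$ with $TX=X$ and $TY=Y$. Then $X\otimes Y\cong\bigoplus_{i\in\mathbb Z/d}T^iZ$ for some factorization $Z$ of $f+g$.*

### What is simpler

The principal simplification is the proof of Theorem A. In [ST], Theorem 5.6 has a short proof from the Krull–Schmidt theorem, but Theorems 5.7 and 5.11 each need a long analysis of the blocks of an idempotent.

| Theorem | Ingredients in [ST] | Replacement here |
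|---|---|---|
| A | Krull–Schmidt, normal forms and lifting of idempotents, the radical of a category, block reindexing (2.2–2.4, 5.3, 5.4, 5.9, 5.10), then separate arguments | The dimension of one algebra |
| B | An entrywise lemma (5.16) and three cases | The same specializations, applied to all degrees at once |
| C | A determinant formula proved by block elimination (3.10) | The determinant of a diagonal matrix |
| D | Gauss sums and circulant determinants (4.1, 4.2) | The eigenspaces of one operator |

No result of [ST] or [Y] is used. Theorem A needs only linear algebra and one textbook fact: a nonzero module-finite algebra over a complete Noetherian local ring is local if it has no nontrivial idempotents [L, §21]. An idempotent splits a factorization into its image and kernel, so *an indecomposable factorization over a power series ring has a local endomorphism ring*.

Several ideas have precedents. Setting one group of variables to zero goes back to [K, Y], and counting by a least common multiple goes back to [Y]. The lemma in §2 is an elementary analogue of the Künneth formula for two-fold factorizations (see [EP]). Discarding the homogeneous nonunits of a graded algebra is a standard device of Clifford theory (cf. [D]).

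## 2. Constant terms of endomorphisms

Let $X,Y$ be reduced. Write $X=V[[x]]$ and $Y=W[[y]]$, where $V,W$ are graded $k$-vector spaces with $\dim V_i=n$ and $\dim W_i=m$. Module maps are then power series with matrix coefficients. A bar denotes the constant term. A map is invertible exactly when its constant term is.

Since $\varphi(0)=0$ and $\psi(0)=0$, any equation $\alpha\Phi=\Phi\beta$ gives
$$\begin{aligned}
\alpha(x,0)\,(\varphi\otimes1)&=(\varphi\otimes1)\,\beta(x,0),\\
\alpha(0,y)\,(K\otimes\psi)&=(K\otimes\psi)\,\beta(0,y).
\end{aligned}\tag{2}$$

Define subspaces of $\operatorname{End}V$ and $\operatorname{End}W$ by
$$\begin{aligned}
A_i&=\{\bar a:\ a\in(\operatorname{End}V)[[x]]\text{ has degree }i,\ \ a\varphi=\varphi a\},\\
B_i&=\{\bar b:\ b\in(\operatorname{End}W)[[y]]\text{ has degree }-i,\ \ b\psi=\zeta^i\psi b\}.
\end{aligned}$$
Then $A=\bigoplus A_i$ and $B=\bigoplus B_i$ are graded algebras of matrices over $k$.

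**Lemma.** *The constant terms of the endomorphisms of the factorization $X\otimes Y$ form the algebra*
$$C=\bigoplus_{i\in\mathbb Z/d}A_i\otimes B_i .$$

*Proof.* If $a,b$ are as in the definitions of $A_i,B_i$, then $a\otimes b$ has degree zero and, by (1), commutes with both terms of $\Phi$. So every element of $C$ occurs.

Conversely, write an endomorphism as $\theta=\sum\theta_i$, where $\theta_i$ has bidegree $(i,-i)$. The operators $\varphi\otimes1$ and $K\otimes\psi$ are bihomogeneous, so the equations (2) for $\alpha=\beta=\theta$ hold for each $\theta_i$ separately. Expand
$$\theta_i(x,0)=\sum_s a_s(x)\otimes w_s,\qquad \theta_i(0,y)=\sum_s v_s\otimes b_s(y),$$
where $(w_s)$ and $(v_s)$ are bases of $(\operatorname{End}W)_{-i}$ and $(\operatorname{End}V)_i$. By (1), the equations (2) become
$$\sum_s(a_s\varphi-\varphi a_s)\otimes w_s=0,\qquad \sum_s v_sK\otimes(b_s\psi-\zeta^i\psi b_s)=0.$$
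Linear independence gives $\bar a_s\in A_i$ and $\bar b_s\in B_i$. Hence
$$\bar\theta_i\in(A_i\otimes\operatorname{End}W)\cap(\operatorname{End}V\otimes B_i)=A_i\otimes B_i.\qquad\square$$

## 3. Proof of Theorem A

**Step 1: singular matrices.** Let $I_i$ be the set of singular matrices in $A_i$. By Cayley–Hamilton, the inverse of an invertible matrix in $A_i$ lies in $A$, hence in $A_{-i}$.

The algebra $A_0$ is a finite-dimensional quotient of the local ring $\operatorname{End}(X,\varphi)$. So $I_0$ is a nilpotent ideal of $A_0$, and $A_0/I_0$ is a division algebra. Its dimension $p$ divides $n$, because every composition factor of the $A_0$-module $V_0$ is isomorphic to $A_0/I_0$.

The space $A_i$ contains an invertible matrix $u$ exactly when $T^iX\cong X$. In that case $A_i=uA_0$ and $I_i=uI_0$. Otherwise $I_i=A_i$. So $I_i$ is a subspace, and
$$\dim A_i/I_i=\begin{cases}p&\text{if }T^iX\cong X,\\0&\text{otherwise.}\end{cases}$$

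A product with a singular matrix is singular, so $I=\bigoplus I_i$ is an ideal of $A$. It is nilpotent. Indeed, suppose $I_0^\ell=0$, and take a product of $d\ell$ homogeneous elements of $I$. Among its $d\ell+1$ initial subproducts, including the empty one, some $\ell+1$ have the same degree. The $\ell$ consecutive blocks between them lie in $I_0$, so the product is zero.

By (1), $b\psi=\zeta^i\psi b$ holds exactly when $bL^i$ commutes with $\psi$. Thus $B_i$ contains an invertible matrix exactly when $T^{-i}Y\cong Y$, that is, when $T^iY\cong Y$. The same argument therefore gives a nilpotent ideal $J=\bigoplus J_i$ of $B$, with $B_0/J_0$ a division algebra of dimension $q\mid m$. The dimension of $B_i/J_i$ is $q$ if $T^iY\cong Y$, and $0$ otherwise.

Consequently $C$ maps onto the algebra
$$\Gamma=\bigoplus_{i\in H}(A_i/I_i)\otimes(B_i/J_i),\qquad \dim\Gamma=hpq .$$
The kernel is nilpotent, since it lies in the nilpotent ideal $I\otimes B+A\otimes J$ of $A\otimes B$.

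**Step 2: the bound.** Let $X\otimes Y=Z_1\oplus\dots\oplus Z_s$ with all $Z_t\neq0$. By the Lemma, the constant terms of the projections lie in $C$. They are nonzero orthogonal idempotents with sum $1$. A nonzero idempotent is not nilpotent, so their images $\varepsilon_t\in\Gamma$ are nonzero, and
$$\Gamma=\Gamma\varepsilon_1\oplus\dots\oplus\Gamma\varepsilon_s .$$
Each $\Gamma\varepsilon_t$ is a nonzero left vector space over $A_0/I_0$ and also over $B_0/J_0$. Its $k$-dimension is therefore a positive multiple of both $p$ and $q$. Hence
$$s\le\frac{hpq}{\operatorname{lcm}(p,q)}=h\gcd(p,q)\le h\gcd(n,m).$$
This proves the bound, and with it the four results of [ST] listed in §1.

**Step 3: the exact count.** Suppose $k$ is algebraically closed, so that $p=q=1$. Choose a generator $i$ of $H$ and invertible matrices $a\in A_i$, $b\in B_i$. The powers of $a\otimes b$ span the $h$ one-dimensional pieces of $\Gamma$. So for some $c\in k^\times$,
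$$\Gamma\cong k[z]/(z^h-c)\cong k^h.$$
The second isomorphism holds because $h\mid d$, and $d\ne0$ in a field containing a primitive $d$th root of unity.

If $Z_t$ is indecomposable, its endomorphism ring is local, and by the Lemma it maps onto $\varepsilon_t\Gamma\varepsilon_t$. So $\varepsilon_t\Gamma\varepsilon_t$ is a single factor of $k^h$. If all $Z_t$ are indecomposable, it follows that $s=h$. $\square$

## 4. Proof of Theorem B

Let $\pi_i$ and $\pi'_j$ be the projections onto $V_i$ and $W_j$. For arbitrary $\alpha,\beta\in(\operatorname{End}V)[[x]]$, the equation $\alpha\varphi=\varphi\beta$ consists of $d^2$ independent block equations. These are exactly the equations in the definition of strong indecomposability. That property is therefore equivalent to
$$\alpha\varphi=\varphi\beta\ \Longrightarrow\ \bar\alpha=\sum_i\xi_i\pi_{i-1},\quad\bar\beta=\sum_i\xi_i\pi_i\quad\text{for some }\xi_i\in k. \tag{S}$$
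Taking $\alpha=\beta=\varphi$ shows that (S) forces $\bar\varphi=0$. So $X$ and $Y$ are reduced, and (2) applies.

Suppose $\alpha\Phi=\Phi\beta$. Expand the first equation of (2) in a basis of $\operatorname{End}W$ and apply (S) to each coefficient. This gives $b_i\in\operatorname{End}W$ with
$$\bar\alpha=\sum_i\pi_{i-1}\otimes b_i,\qquad\bar\beta=\sum_i\pi_i\otimes b_i. \tag{3}$$
In particular $\bar\alpha$ commutes with $K\otimes1$. So $\alpha'=(K\otimes1)^{-1}\alpha(0,y)(K\otimes1)$ has constant term $\bar\alpha$. The second equation of (2) reads $\alpha'(1\otimes\psi)=(1\otimes\psi)\beta(0,y)$. Expanding it in a basis of $\operatorname{End}V$ and applying (S) for $Y$ gives $a_j\in\operatorname{End}V$ with
$$\bar\alpha=\sum_j a_j\otimes\pi'_{j-1},\qquad\bar\beta=\sum_j a_j\otimes\pi'_j. \tag{4}$$

By (3) and (4), $\bar\beta$ preserves $V_i\otimes W_j$ and acts there both as $1\otimes b_i$ and as $a_j\otimes1$. So it acts there as a scalar $\xi_{i,j}$. On the same space, $\bar\alpha$ acts as $\xi_{i+1,j}$ by (3), and as $\xi_{i,j+1}$ by (4). Hence $\xi_{i,j}$ depends only on $i+j$, and (S) holds for $X\otimes Y$. $\square$

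## 5. Proof of Theorem C

Irreducibility forces $N\ge2$. Strong indecomposability forces $f_{ij}\ne0$, since otherwise $(\alpha,\beta)=(1,0)$ would violate it. Let $X$ be the iterated tensor product of the first $N-1$ factorizations; it has rank $n=d^{N-2}$. Let $Y$ be the last one, a factorization of $g=f_{N1}\cdots f_{Nd}$. Write $y$ for the variables of $Y$ and $x$ for all the others.

By Theorem B and induction, $X\otimes Y$ is strongly indecomposable and reduced, of rank $dn$. Define $M$ by the minimal free resolution
$$0\to Q^{dn}\xrightarrow{\ \Phi_1\ }Q^{dn}\to M\to0 .$$
Here $\Phi_1$ is injective and $FM=0$ because $\Phi^d=F$. Thus $\mu(M)=dn$, and $M$ is maximal Cohen–Macaulay over $Q/(F)$ by the Auslander–Buchsbaum formula.

An idempotent endomorphism of $M$ lifts to a pair with $\alpha\Phi_1=\Phi_1\beta$. It therefore acts on $M\otimes_Qk$ as a scalar, which must be $0$ or $1$. By Nakayama's lemma the idempotent itself is $0$ or $1$. So $M$ is indecomposable.

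Since $\det\Phi_1$ divides $F^{dn}$ and $F$ is prime, $\det\Phi_1$ is a unit times some power $F^\rho$. By Smith normal form over the discrete valuation ring $Q_{(F)}$, the exponent $\rho$ is the length of $M_{(F)}$, which is $\operatorname{rank}M$. (This observation is Eisenbud's [E, Proposition 5.6].)

Now set $x=0$. Then $F$ becomes $g$, and $\Phi_1$ becomes the restriction of $K\otimes\psi$ to total degree one. This is a diagonal matrix in which each $f_{Nj}$ occurs $n$ times, up to roots of unity. So $g^\rho$ and $g^n$ are associates, and $\rho=n$.

Finally, the standard multiplicity formulas for a hypersurface domain [M, §14] give $e(M)=e(Q/(F))\operatorname{rank}M=\operatorname{ord}(F)\,n$. $\square$

## 6. Proof of Theorem D

The equalities $TX=X$ and $TY=Y$ give degree-one operators $\sigma$ on $X$ and $\tau$ on $Y$. They commute with $\varphi$ and $\psi$, respectively, and satisfy $\sigma^d=1$, $\tau^d=1$. Put
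$$u=\omega^{1-d}\,\sigma^{-1}\otimes\tau L .$$
This operator has degree zero and commutes with $\Phi$ by (1). Also $u^d=1$, because
$$(\tau L)^d=\zeta^{0+1+\dots+(d-1)}=\omega^{d(d-1)}.$$

The differences $\zeta^i-\zeta^j$ for $i\neq j$ are units, since $\prod_{i=1}^{d-1}(1-\zeta^i)=d$. So $X\otimes Y$ is the direct sum of the factorizations $Z^{(i)}=\ker(u-\zeta^i)$.

The invertible operator $t=1\otimes\tau$ has degree one, commutes with $\Phi$, and satisfies $ut=\zeta tu$. Thus $t^i$ maps $Z^{(0)}$ bijectively onto $Z^{(i)}$, and $Z^{(i)}\cong T^{-i}Z^{(0)}$. Take $Z=Z^{(0)}$. $\square$
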